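\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\cO{\mathscr{O}}
\def\cE{\mathscr{E}}
\def\cH{\mathscr{H}}
\def\cU{\mathscr{U}}
\def\unit{{\bf 1}}
\def\LL{\mathbb{L}}
\def\MM{\mathbb{M}}
\def\BW{{\overline{W}}}
\def\BQ{{\overline{Q}}}
\def\sF{\mathsf{F}}
\def\Db{{\bf D}^b}
\def\mot{\mathrm{mot}}
\def\nr{\mathrm{nr}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\CGr}{\mathsf{CGr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CK}{CK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ku}{Ku}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
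\newtheorem{prop}[lemm]{Proposition}

\begin{document}

\title{On the integral motive of Gushel--Mukai sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a smooth complex Gushel--Mukai sixfold has the transcendental lattice of a K3 surface, its integral Chow motive is the sum of the motive of a quadric and a twist of the motive of that surface. This answers a question of Debarre and Kuznetsov. We also compare the integral motives of all generalized partners and duals. It follows that every smooth Gushel--Mukai sixfold has torsion-free Chow groups and satisfies the integral Hodge conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_5$ be a complex vector space of dimension 5 and let $\CGr(2,V_5)$ be the cone over its Grassmannian of planes. By a Gushel--Mukai (GM) variety of dimension $n\in\{2,\dots,6\}$ we mean a smooth $n$-dimensional variety
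\begin{equation*}
X=\CGr(2,V_5)\cap\P(W)\cap Q\subset\P(\C\oplus\bw2V_5),
\end{equation*}
where $\dim W=n+5$ and $Q$ is a quadric. It is \emph{special} if $\P(W)$ passes through the vertex of the cone, and \emph{ordinary} otherwise. GM surfaces are K3 surfaces, and GM sixfolds are double covers of $\Gr(2,V_5)$ branched along a quadric section.

Debarre and Kuznetsov \cite{DK1} attach to $X$ a six-dimensional space $V_6$ and a Lagrangian subspace $A\subset\bw3V_6$. Two GM varieties whose dimensions have the same parity are \emph{generalized partners} if their Lagrangians are isomorphic, and \emph{generalized duals} if one Lagrangian is isomorphic to the orthogonal $A^\perp\subset\bw3V_6^\vee$ of the other (\cite{KP1}).

The main theorem of \cite{DK3} deals with a sixfold $X$ generalized dual to a general GM surface $Y$. It embeds $H^\bullet(X,\Z)$ into a sum of twists of $\Z$, of $H^\bullet(Y,\Z)$, and of the cohomology of an auxiliary threefold, and so proves that GM sixfolds have torsion-free cohomology. For integral Chow motives, its proof shows that the two sides of
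\begin{equation}\label{eq:question}
\MM(X)\simeq\MM(Q^6)\oplus(\MM(Y)\otimes\LL^2),
\end{equation}
where $Q^6$ is a smooth six-dimensional quadric and $\LL$ is the Lefschetz motive, become isomorphic after tensoring with $\MM(\P^1\times\P^3)$ and adding twists of the motive of the threefold. Debarre and Kuznetsov ask whether \eqref{eq:question} itself holds.

With rational coefficients the situation is now understood. Kuznetsov and Perry \cite{KP2} proved that generalized partners and duals have equivalent Kuznetsov components, and Fu and Moonen \cite{FM} deduced that their rational motives in middle degree are isomorphic up to twist. See also \cite{BL} for sixfolds, and \cite{LMV} for an explicit isomorphism between the transcendental motives of general dual fourfolds. With integral coefficients, less is known about sixfolds. Fu and Moonen proved that the cycle class map is injective in every codimension except 4, and left $\CH^4(X)$ undetermined. Perry proved the integral Hodge conjecture for GM fourfolds, and showed that on a sixfold its failure in codimension 3 is at most 2-torsion (\cite[Corollaries~1.2 and~8.4]{Pe}); the sixfold case is recorded as open in \cite{DM}.

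We prove the following for every smooth GM sixfold $X$ (Theorem~\ref{theorem:main}).
\begin{itemize}
\item The integral motive of $X$ is, up to a twist and explicit Tate summands, that of any of its generalized partners or duals. In particular, \eqref{eq:question} holds with no generality assumption.
\item The isomorphism \eqref{eq:question} holds for \emph{every} projective K3 surface $Y$ whose transcendental lattice is Hodge isometric to that of $X$. This condition is necessary and sufficient for the existence of an isomorphism inducing an isometry in middle cohomology.
\item All Chow groups of $X$ are torsion-free, and all integral Hodge classes on $X$ are algebraic.
\end{itemize}
The formulas in the first item also hold in the Grothendieck ring of varieties (Proposition~\ref{proposition:k0}). Along the way, we find that a GM fourfold whose Kuznetsov component is the derived category of a K3 surface has universally trivial $\CH_0$ (Corollary~\ref{corollary:other}).

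Our approach is to construct isomorphisms up to Tate motives, and then to cancel these by a lattice argument. For generalized duals, we use an incidence divisor in the product of $\Gr(2,V_5)$ with a quadric. Its two projections have cellular fibers, and each of them detects one of the two GM varieties. This use of an incidence divisor is familiar from homological projective duality (\cite{JLX,KP2}) and from work on L-equivalence (\cite{BCP}).

For an arbitrary K3 surface, we start instead from a derived equivalence provided by Perry, Pertusi, and Zhao \cite{PPZ}. Passing from Fourier--Mukai kernels to rational motives is a known technique (\cite{H2,Bu,FM}), and an algebraic cycle inducing the Hodge isometry appears in \cite[Corollary~1.11]{PPZ}. To get an integral isomorphism, we replace the Chern character by the topological filtration on K-theory and show that the resulting torsion error is nilpotent. Related ideas appear in \cite{Go} for threefolds, and in work on Rost nilpotence such as \cite{RS}.

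Section~\ref{section:duality} introduces the incidence divisor and describes its fibers. Section~\ref{section:motives} contains the general results on integral motives. Section~\ref{section:sixfolds} applies them to GM varieties.

\section{GM varieties and their generalized duals}\label{section:duality}

\subsection{Lagrangian data}\label{subsection:lagrangian}

We recall some facts from \cite[Section~3]{DK1}; see also \cite[Section~2.2]{DK2}. Let $A\subset\bw3V_6$ be a Lagrangian subspace with no decomposable vectors; then $A^\perp$ has none either. For a hyperplane $V_5\subset V_6$, the integer $\ell:=\dim(A\cap\bw3V_5)$ is at most 3. Two smooth GM varieties are attached to $(A,V_5)$: an ordinary one of dimension $5-\ell$ and a special one of dimension $6-\ell$. All GM varieties of dimension at least 3, and all their generalized partners and duals, arise in this way. The hyperplanes with $\ell\ge1$ form an integral sextic hypersurface, those with $\ell\ge2$ a surface, and those with $\ell=3$ a finite set. In particular, ordinary threefolds and fourfolds are attached to every $A$.

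We say that hyperplanes $V_5\subset V_6$ and $v^\perp\subset V_6^\vee$, or GM varieties attached to $(A,V_5)$ and $(A^\perp,v^\perp)$, are \emph{transverse} if $v\notin V_5$. In that case $v^\perp=V_5^\vee$. Set
\begin{equation*}
V:=\bw2V_5,\qquad G:=\Gr(2,V_5)\subset\P(V),\qquad G':=\Gr(2,V_5^\vee)\subset\P(V^\vee).
\end{equation*}
A volume form on $V_5$ identifies $\bw3V_6=(v\wedge V)\oplus\bw3V_5$ with $V\oplus V^\vee$. Let $W_0\subset V$ and $W_0'\subset V^\vee$ be the projections of $A$. Since $A$ is Lagrangian, the form
\begin{equation}\label{eq:form}
((x_1,y_1),(x_2,y_2))\longmapsto\langle x_1,y_2\rangle
\end{equation}
on $A$ is symmetric. It descends to a quadratic form $q$ on $W_0$ with kernel $A\cap V$, and to a quadratic form $q'$ on $W'_0$ with kernel $A\cap V^\vee$. The ordinary varieties attached to $(A,V_5)$ and $(A^\perp,v^\perp)$ are
\begin{equation*}
X_0=G\cap\P(W_0)\cap\{q=0\}\qquad\text{and}\qquad Y_0=G'\cap\P(W'_0)\cap\{q'=0\}
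\end{equation*}
(\cite[Theorem~3.6 and proof of Proposition~3.28]{DK1}). The special ones are the double covers of $G\cap\P(W_0)$ and $G'\cap\P(W'_0)$ branched along $X_0$ and $Y_0$.

GM varieties have torsion-free cohomology, of Tate type outside the middle degree. The middle Betti number is 22 for $n=2$, 20 for $n$ odd, and 24 for $n\in\{4,6\}$. The lower Betti numbers are those of $G$ (\cite[Propositions~3.1 and~3.4]{DK2}). We denote by $\sigma_{i,j}$ the Schubert classes of $G$.

\subsection{The quadrics}

Until the end of Section~\ref{section:duality}, we assume that
\begin{equation}\label{eq:assumptions}
\begin{aligned}
&\bullet\ \text{$V_5$ and $v^\perp$ are transverse, and $A\cap\bw3V_5=0$;}\\
&\bullet\ \text{$Y$ is a GM variety of dimension $d$ attached to $(A^\perp,v^\perp)$;}\\
&\bullet\ \text{$X$ is attached to $(A,V_5)$, and its dimension $n\in\{5,6\}$ has the parity of $d$.}
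\end{aligned}
\end{equation}
Let $\gamma\colon X\to G$ be the natural map, and set
\begin{equation*}
r:=(n+d-2)/2,\qquad m:=4-(n-d)/2.
\end{equation*}
Thus $m=r$ if $n=5$, and $m=r-1$ if $n=6$.

The form $q'$ is now non-degenerate. If $Y$ is ordinary, put $W':=W'_0$. If $Y$ is special, put $W':=W'_0\oplus\C$ and add to $q'$ the square of the new coordinate. In both cases, $q'$ defines a smooth quadric $Q'\subset\P(W')$ of dimension $d+3$, whose maximal linear subspaces have dimension $m$. The projection $\mu\colon W'\to W_0'$ defines a morphism $Q'\to\P(V^\vee)$, and $Y\subset Q'$ is the preimage of $G'$.

The Lagrangian $A$ is the graph of a linear map $a\colon V\to W'_0\subset W'$, and
\begin{equation}\label{eq:a}
q'(a(x),y)=\langle x,\mu(y)\rangle,\qquad q(x)=q'(a(x)).
\end{equation}
Since $A$ has no decomposable vectors, $a$ does not vanish at any point of $G$.

If $n=5$, let $\BW:=W'$. If $n=6$, let $\BW:=W'\oplus\C$, with the form $q'(w)-t^2$. We obtain a smooth quadric $\BQ\subset\P(\BW)$ of dimension $2r$ containing $Q'$, and a morphism
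\begin{equation*}
z\colon X\to\BQ,\qquad x\mapsto a(x)\ \ (n=5),\qquad (x,t)\mapsto(a(x),t)\ \ (n=6).
\end{equation*}
As in \cite{DK3}, we choose one of the two families of $r$-planes in $\BQ$ and call it $B$. For $\Pi\in B$, the intersection $\Pi\cap Q'$ is an $m$-plane. The subvarieties $B_w\subset B$ of planes through $w\in\BQ$ are Schubert varieties, and they form a Zariski locally trivial fibration over $\BQ$.

\subsection{The incidence divisor}\label{subsection:incidence}

Define
\begin{equation*}
\cH:=\{(x,y)\in G\times Q'\mid\langle x,\mu(y)\rangle=0\}.
\end{equation*}

\begin{lemm}
The variety $\cH$ is smooth of dimension $d+8=n+2m$, and it is flat over both $G$ and $Q'$.
\end{lemm}

\begin{proof}
By \eqref{eq:a}, all fibers of the two projections are hyperplane sections of $Q'$ or $G$. This gives flatness. If $(x,y)$ is a singular point, $q'(a(x),-)$ vanishes on the tangent space to $Q'$ at $y$, so $y$ is proportional to $a(x)$. Then $q(x)=0$, and $q(x,-)$ vanishes on the tangent space to $G$ at $x$. This is impossible, since $X_0$ is smooth.
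\end{proof}

We need some terminology. A projective scheme $E$ over a field $k$ is \emph{cellular} if it has a filtration by closed subsets whose successive differences, with their reduced structure, are affine spaces over finite extensions $k_j$ of $k$. The $j$-th cell embeds naturally into $E\otimes k_j$, and its closure defines a class in $\CH_\bullet(E\otimes k_j)$. We call this collection of classes a \emph{cellular basis}. If all the $k_j$ are equal to $k$, it is a basis of $\CH_\bullet(E)$, and we then call every homogeneous basis of this group cellular.

Let $\cH\to\Sigma$ be any morphism of smooth projective varieties, and let $Z$ be a smooth variety finite over $\Sigma$. A \emph{family of $e$-cycles parameterized by $Z$} consists of a smooth projective variety $P$, a flat map $p\colon P\to Z$, a $\Sigma$-morphism $u\colon P\to\cH$, and a class $c\in\CH_{\dim Z+e}(P)$. Let $k\supset\C$ be a field and let $s\in\Sigma(k)$. Each point $\zeta$ of the finite scheme $Z_s$ gives a class
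\begin{equation*}
c_\zeta:=u_*(c\cap[P_\zeta])\in\CH_e(\cH_s\otimes k(\zeta)).
\end{equation*}
A finite collection of families is a \emph{relative cellular basis} if, for all $k$ and $s$, the fiber $\cH_s$ is cellular and these classes form a cellular basis.

\begin{lemm}\label{lemma:fibers-q}
The map $\cH\to Q'$ has a relative cellular basis consisting of eight families parameterized by $Q'$ and one family of $4$-cycles parameterized by $Y$.
\end{lemm}

\begin{proof}
For the first eight families, take $P=\cH$ and let $c$ be the pullback of one of
\begin{equation*}
1,\quad\sigma_1,\quad\sigma_2,\quad\sigma_{1,1},\quad\sigma_3,\quad\sigma_{2,1},\quad\sigma_{3,1},\quad\sigma_{3,2}.
\end{equation*}
The push-forwards to $G$ of the resulting classes on a fiber are the products with $\sigma_1$, namely
\begin{equation}\label{eq:pieri}
\sigma_1,\quad\sigma_2+\sigma_{1,1},\quad\sigma_3+\sigma_{2,1},\quad\sigma_{2,1},\quad\sigma_{3,1},\quad\sigma_{3,1}+\sigma_{2,2},\quad\sigma_{3,2},\quad\sigma_{3,3}.
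\end{equation}
Let $\cU'\subset V_5^\vee\otimes\cO_Y$ be the tautological rank-2 bundle. A point of $\P_Y(\cU')$ over $y$ is a hyperplane $V_4\subset V_5$ on which the skew form $\mu(y)$ vanishes. For the last family, let $P\to\P_Y(\cU')$ be the bundle with fibers $\Gr(2,V_4)$, and let $c$ be the relative hyperplane class of $\P_Y(\cU')$. The corresponding class on a fiber is $[\Gr(2,V_4)]$, with push-forward $\sigma_{1,1}$.

Let $s\in Q'(k)$. The skew form $\mu(s)$ can be put in standard form over $k$, so we may compute over $\C$. If $s\notin Y$, it has rank 4 and $\cH_s$ is smooth. The stabilizer of the form contains a torus with distinct weights on $V_5$, hence $\cH_s$ is cellular by the Bia\l ynicki-Birula decomposition. Its Chow groups therefore coincide with its cohomology. By the Lefschetz theorem, restriction from $G$ is bijective in codimension at most 2, and push-forward to $G$ is bijective in dimension at most 2. By \eqref{eq:pieri}, the eight classes form a basis.

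If $s\in Y$, the form has rank 2 and $\cH_s$ is the complement of the open Schubert cell. Thus $\CH_\bullet(\cH_s)=\CH_{\le5}(G)$, and the classes \eqref{eq:pieri} together with $\sigma_{1,1}$ form a basis.
\end{proof}

\begin{lemm}\label{lemma:fibers-g}
The map $\cH\to G$ has a relative cellular basis consisting of $2m$ families parameterized by $G$ and one family of $m$-cycles parameterized by $X$.
\end{lemm}

\begin{proof}
For the first $2m$ families, take $P=\cH$ and pull back from $Q'$ the classes $h^j$ and $[\P^{j+1}]$ for $0\le j<m$, where $h$ is the hyperplane class. For the last one, take
\begin{equation*}
P:=\{(x,\Pi,y)\in X\times B\times Q'\mid z(x)\in\Pi,\ y\in\Pi\}.
\end{equation*}
It is smooth over $X$, and $(x,\Pi,y)\mapsto(\gamma(x),y)$ maps it to $\cH$, because $z(x)$ and $y$ are orthogonal. Let $c$ be the pullback of the Schubert class on $B$ dual to $[B_w]$. Zero-cycles of degree 1 on $B_w$ are all rationally equivalent, over any field. Hence the class attached to a point $x$ is $[\Pi\cap Q']$, for any $k(x)$-point $\Pi$ of $B_{z(x)}$.

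Let $s\in G(k)$ and $w:=a(s)$. The fiber $\cH_s$ is the quadric cut out by $Q'$ on $\P(w^\perp)$. The form $q'$ has Witt index $m+1$ over $k$. So, in suitable coordinates, the equation of $\cH_s$ is
\begin{equation*}
x_1y_1+\dots+x_my_m+q_0=0,
\end{equation*}
where $q_0$ is a form in $n-4$ other variables, non-degenerate if $q(s)\ne0$ and of corank 1 otherwise. Let $D\subset\P^{n-5}_k$ be the finite reduced scheme defined by $q_0$, and let $\Lambda\subset\cH_s$ be the $(m-1)$-plane with coordinates $y_1,\dots,y_m$. The filtration
\begin{equation*}
\cH_s\supset\{x_1=0\}\supset\dots\supset\{x_1=\dots=x_m=0\}\supset\Lambda\supset\P^{m-2}\supset\dots\supset\P^0
\end{equation*}
has strata $\A^{d+2-j}$ and $\A^j$ for $0\le j<m$, and $\A^m\times D$. The geometric points of $D$ correspond to the $m$-planes in $\cH_s$ containing $\Lambda$.

For $j<m$, the class $[\P^{j+1}]$ cuts out a $j$-cycle of degree 1. As there is only one cell of dimension $j$, this is the class of its closure. The class $h^j$ cuts out the quadric $\{x_1=\dots=x_j=0\}$. It has rank at least 3, and is then the closure of $\A^{d+2-j}$, unless $n=5$, $q_0=0$, and $j=m-1$. In that case, it is the sum of the closures of the two $m$-dimensional cells. All cells are then defined over $k$, so this only amounts to a change of basis.

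It remains to match the points of $X_s$ with those of $D$. For a geometric point $x$ of $X_s$, the span $\langle\Lambda,z(x)\rangle$ is an $m$-plane in $\BQ$.

If $n=5$, both $X_s$ and $D$ are empty when $q(s)\ne0$, and consist of one rational point otherwise. In the second case, the span belongs to $B$ after exchanging $x_m$ and $y_m$ if necessary, and it is the closure of $\A^m\times D$.

If $n=6$, the span lies in a unique $\Pi_x\in B$, and $\Pi_x\cap Q'$ is an $m$-plane in $\cH_s$ containing $\Lambda$. Conversely, such an $m$-plane lies in a unique $\Pi\in B$. Its orthogonal in $\P(\BW)$ is an $(r+1)$-plane containing both $\Pi$ and the line spanned by $(w,0)$ and $(0,1)$. This line meets $\BQ$ in $z(X_s)$, so it meets $\Pi$ in exactly one point $z(x)$, and $\Pi=\Pi_x$. We have constructed a Galois-equivariant bijection on geometric points. It gives an isomorphism $(X_s)_{\rm red}\simeq D$, under which the last family yields the closures of the cells in $\A^m\times D$.
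\end{proof}

\section{Motives modulo Tate motives}\label{section:motives}

This section does not involve GM varieties. By a \emph{motive} we mean a finite direct sum of integral Chow motives $\MM(Z)\otimes\LL^i$, with $Z$ smooth and projective over $\C$. We use the convention
\begin{equation*}
\Hom(\MM(Z)\otimes\LL^i,\MM(Z')\otimes\LL^j)=\CH_{\dim Z+i-j}(Z\times Z'),
\end{equation*}
and identify homology with cohomology by Poincar\'e duality.

\subsection{Stable isomorphisms}

A \emph{Tate motive} is a finite sum of powers of $\LL$. A morphism is \emph{decomposable} if it factors through a Tate motive, that is, if it is given by sums of exterior products of cycles. Decomposable morphisms form an ideal, and we call a morphism which is invertible modulo this ideal a \emph{stable isomorphism}. The transpose of a stable isomorphism is again one, and so is the inclusion of a direct summand with Tate complement.

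Assume that the integral Hodge realization $H(M)$ of $M$ is torsion-free. We denote by $N(M)\subset H(M)$ the group of Hodge classes, and by $T(M)$ its orthogonal for the intersection pairings of the summands. Both are preserved by morphisms of Hodge structures. For a K3 surface or an even-dimensional GM variety $Z$, the group $T(Z):=T(\MM(Z))$ is the usual transcendental lattice. We omit Tate twists when speaking of Hodge isometries.

An additive functor vanishing on Tate motives takes stable isomorphisms to isomorphisms. This applies to $T$, to $H/N$, to the groups of homologically or algebraically trivial cycles, and to the quotient of $N$ by the algebraic classes. In particular, the integral Hodge conjecture is invariant under stable isomorphisms.

\begin{lemm}\label{lemma:lift}
Let $f\colon M\to M'$ be a stable isomorphism between motives which have torsion-free realizations and satisfy the integral Hodge conjecture. Every isomorphism of graded Hodge structures $\theta\colon H(M)\to H(M')$ that agrees with $f_*$ on $T(M)$ is induced by an isomorphism $M\simeq M'$.
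\end{lemm}

\begin{proof}
The difference $\theta-f_*$ factors through $H(M)/T(M)$, which is of Tate type, so it takes values in $N(M')$. By Poincar\'e duality, it is a sum of exterior products of integral Hodge classes. It is therefore induced by a decomposable morphism, and we may assume $f_*=\theta$. In the same way, we may choose a stable inverse $g$ of $f$ with $g_*=\theta^{-1}$.

Now $t:=gf-1$ is decomposable and $t_*=0$. Write $t=t_1t_2$, where the target of $t_2$ is a Tate motive. The endomorphism $t_2tt_1$ of this Tate motive has zero realization, hence vanishes. Thus $t^3=t_1(t_2tt_1)t_2=0$, and $gf$ is invertible. The same argument applies to $fg$.
\end{proof}

\subsection{Families of cellular varieties}

A family of $e$-cycles $(P,p,u,c)$ parameterized by $Z$, as in Section~\ref{subsection:incidence}, defines a morphism $(p,u)_*c\colon\MM(Z)\otimes\LL^e\to\MM(\cH)$. This correspondence is supported on $Z\times_\Sigma\cH$. The next lemma is a version of the standard localization argument for cellular fibrations.

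\begin{lemm}\label{lemma:cellular}
If $\cH\to\Sigma$ has a relative cellular basis consisting of families of $e_i$-cycles parameterized by $Z_i$, the morphism $\bigoplus_i\MM(Z_i)\otimes\LL^{e_i}\to\MM(\cH)$ is an isomorphism.
\end{lemm}

\begin{proof}
The hypothesis is preserved when all varieties are multiplied by a smooth projective variety. By Manin's identity principle, it is therefore enough to show that the induced map on Chow groups is bijective.

Write $\mathsf A(-)$ for the sum of all higher Chow groups (\cite{Bl}), that is, for Borel--Moore motivic homology. For $\Sigma'\subset\Sigma$ locally closed, the formula $u_*(c\cap p^*(-))$ defines a map
\begin{equation*}
\bigoplus\nolimits_i\mathsf A(Z_i\times_\Sigma\Sigma')\to\mathsf A(\cH\times_\Sigma\Sigma').
\end{equation*}
These maps are compatible with localization sequences. Filtering by the dimension of the support in $\Sigma$, we get a morphism of convergent spectral sequences. On the first page, it is the sum over all points $s\in\Sigma$ of the maps
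\begin{equation*}
\bigoplus\nolimits_i\bigoplus\nolimits_{\zeta\in(Z_i)_s}\mathsf A(k(\zeta))\to\mathsf A(\cH_s)
\end{equation*}
given by product with $c_\zeta$ and push-forward. To see that these are bijective, we may assume that the $c_\zeta$ are the closures of the cells. By homotopy invariance, each summand then maps isomorphically onto the group $\mathsf A$ of the corresponding cell. So it splits the localization sequence of that step of the filtration of $\cH_s$, and we conclude by induction on the number of cells.
\end{proof}

\subsection{Fourfolds with a K3 category}\label{subsection:k3}

We use three sets of known facts about a smooth projective complex variety $U$.

The first follows from the Beilinson--Lichtenbaum conjecture, proved in \cite{Voe}. The map
\begin{equation}\label{eq:bl}
H^p_\mot(U,\Q/\Z(i))\to H^p(U,\Q/\Z)
\end{equation}
is injective for $p\le i+1$. For $p=i+2$, its kernel is a quotient of the unramified cohomology group $H^{i+1}_\nr(U,\Q/\Z)$. The source of \eqref{eq:bl} surjects onto the torsion of $H^{p+1}_\mot(U,\Z(i))$. In particular, $\CH^2(U)$ is torsion-free when $H^3(U,\Q/\Z)=0$.

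The second is due to Bloch and Srinivas \cite{BS}. If $U$ is rationally connected, there are an integer $b>0$ and a morphism $U_1\to U$, with $U_1$ smooth and projective of pure dimension $\dim U-1$, such that
\begin{equation}\label{eq:bs}
b\Delta_U-b[U\times{\rm pt}]\ \text{ is pushed forward from }\ U_1\times U.
\end{equation}
If moreover $H^3(U,\Z)=0$, the map $\CH^2(U)\to H^4(U,\Z)$ is injective.

The third concerns the Grothendieck group $K(U)$ and its filtration $\sF^\bullet$ by codimension of support. The map $\CH^i(U)\to\gr^iK(U)$ is surjective with torsion kernel, is rationally inverse to $\ch_i$, and commutes with products, pullbacks, and push-forwards (\cite[Examples~15.1.5 and~15.2.16]{Fu}). Connective K-theory (\cite{Ca,DL}) is an oriented theory $\CK^\bullet$ with an element $\beta\in\CK^{-1}({\rm pt})$ such that $\CK^0(U)=K(U)$ and $\beta^i\CK^i(U)=\sF^iK(U)$. There are exact sequences
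\begin{equation}\label{eq:ck}
H^{2i-1}_\mot(U,\Z(i))\to\CK^{i+1}(U)\xrightarrow{\ \beta\ }\CK^i(U)\to\CH^i(U)\to0.
\end{equation}
They come from a triangle of modules over the ring spectrum representing $\CK$, whose quotient by $\beta$ represents motivic cohomology (\cite{Le,DL}). Hence they commute with the action of correspondences in $\CK$, and these act on the outer terms through their images in $\CH$.

\begin{lemm}\label{lemma:nilpotent}
Let $Z$ be a smooth projective variety of dimension $e\le4$ with torsion-free cohomology. Any $\epsilon\in\CH^e(Z\times Z)$ with zero image in $\gr^eK(Z\times Z)$ is a nilpotent correspondence.
\end{lemm}

\begin{proof}
Put $U:=Z\times Z$, and let correspondences act through the second factor. The cycle $\epsilon$ is torsion, so its cohomology class vanishes and it acts by zero on $H^\bullet(U,\Q/\Z)$. For $i\le3$ we have $2i-2\le i+1$. By \eqref{eq:bl}, $\epsilon$ then kills $H^{2i-2}_\mot(U,\Q/\Z(i))$, hence also the torsion of $H^{2i-1}_\mot(U,\Z(i))$. Since $\epsilon$ maps this last group into its torsion, $\epsilon^2$ kills all of it.

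Lift $\epsilon$ to $\tilde\epsilon\in\CK^e(U)$. By assumption, $\beta^e\tilde\epsilon\in\sF^{e+1}K(U)$. Changing the lift by an element of $\beta\CK^{e+1}(U)$, we may assume $\beta^e\tilde\epsilon=0$. By \eqref{eq:ck}, composition with $\tilde\epsilon^2$ kills the kernel of $\beta\colon\CK^{i+1}(U)\to\CK^i(U)$ for $0\le i<e$. Induction on $j$ gives $\beta^{e-j}\tilde\epsilon^{2j+1}=0$ for $0\le j\le e$. Thus $\epsilon^{2e+1}=0$.
\end{proof}

In the rest of this section, $S$ is a projective K3 surface, and $Z$ is a smooth projective rationally connected fourfold whose integral cohomology is torsion-free and vanishes in odd degrees. In the Grothendieck group of a product of two varieties, we denote by $J$ the subgroup generated by exterior products, and set $J^l:=\sum_{i+j=l}\sF^i\boxtimes\sF^j$.

\begin{lemm}\label{lemma:filtration}
{\rm(a)} We have $K(S\times Z)=\sF^3+J$.

{\rm(b)} We have $J\cap\sF^2=J^2$ in $K(S\times S)$, and $J\cap\sF^4=J^4$ in $K(Z\times Z)$.
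\end{lemm}

\begin{proof}
(a) It suffices to show that cycles of codimension at most 2 on $S\times Z$ are decomposable. Since $H^1(S,\cO_S)=0$, divisors on the product of $S$ with any smooth projective variety are decomposable. Let $\alpha\in\CH^2(S\times Z)$. Applying the transpose of \eqref{eq:bs} for $Z$, we write $b\alpha$ as the sum of a pullback from $S$ and the push-forward of a divisor on $S\times Z_1$. So $b\alpha$ is decomposable.

After subtracting pullbacks from the factors, we may assume that $\alpha$ restricts to zero on $S\times{\rm pt}$ and ${\rm pt}\times Z$. Then $b\alpha$ comes from $\Pic(S)\otimes\Pic(Z)$. This group is a primitive subgroup of $H^4(S\times Z,\Z)$, so after a further subtraction we may assume $b\alpha=0$. Since $H^3(S\times Z,\Q/\Z)=0$, we get $\alpha=0$.

(b) Let $U$ be $S$ or $Z$. We need $J^l\cap\sF^{l+1}=J^{l+1}$ for $l<\dim U$, and this follows if
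\begin{equation*}
\bigoplus\nolimits_{i+j=l}\gr^iK(U)\otimes\gr^jK(U)\to\gr^lK(U\times U)
\end{equation*}
is injective. The components with $i=0$ or $j=0$ are recovered by restriction to the fibers of the projections. The others occur only for $U=Z$ and $i,j\in\{1,2\}$. The groups $\CH^1(Z)$ and $\CH^2(Z)$ inject into cohomology, so they are free of finite rank and equal to $\gr^1K(Z)$ and $\gr^2K(Z)$. These components are therefore detected by the Chern character and the K\"unneth formula.
\end{proof}

\begin{prop}\label{proposition:k3}
Assume that there is a semiorthogonal decomposition
\begin{equation*}
\Db(Z)=\langle\Phi(\Db(S)),E_1,\dots,E_l\rangle,
\end{equation*}
where $\Phi$ is a fully faithful Fourier--Mukai functor and the $E_i$ are exceptional. There is a stable isomorphism $\varphi\colon\MM(S)\otimes\LL\to\MM(Z)$. It acts on $T(S)$ as the cohomological transform of $\Phi$, and this action multiplies the intersection form by $-1$.
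\end{prop}

\begin{proof}
Let $\kappa\in K(S\times Z)$ be the class of the kernel $\cE$ of $\Phi$. The kernel of the right adjoint has class $\kappa':={}^t(\kappa^\vee)$, and $\kappa'\circ\kappa=[\cO_{\Delta_S}]$. By base change (\cite{Ku}), $\Db(Z\times Z)$ is generated by the image of $\Db(Z\times S)$ and the categories $\Db(Z)\boxtimes E_i$. Hence $[\cO_{\Delta_Z}]\equiv\kappa\circ\xi$ modulo $J$ for some $\xi$. Composing with $\kappa'$ gives $\xi\equiv\kappa'$, so $\kappa\circ\kappa'\equiv[\cO_{\Delta_Z}]$.

By Lemma~\ref{lemma:filtration}(a), there is $f\in\sF^3$ congruent to $\kappa$ modulo $J$. Let $\varphi\in\CH^3(S\times Z)$ lift its class in $\gr^3$. Duality preserves the filtration and acts on $\gr^3$ by $-1$. So $f':={}^t(f^\vee)$ lies in $\sF^3$, is congruent to $\kappa'$, and has leading term $-{}^t\varphi$. We obtain
\begin{equation*}
[\cO_{\Delta_S}]-f'\circ f\in J\cap\sF^2,\qquad[\cO_{\Delta_Z}]-f\circ f'\in J\cap\sF^4.
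\end{equation*}
By Lemma~\ref{lemma:filtration}(b), each of the cycles $\Delta_S+{}^t\varphi\circ\varphi$ and $\Delta_Z+\varphi\circ{}^t\varphi$ is the sum of a decomposable cycle and a cycle with zero image in $\gr K$. The latter is nilpotent by Lemma~\ref{lemma:nilpotent}. Both compositions are therefore invertible modulo decomposable morphisms, and $\varphi$ is a stable isomorphism.

Torsion cycles and decomposable cycles act by zero on $T(S)$, so ${}^t\varphi\circ\varphi$ acts by $-1$, and $\varphi$ acts as $\ch_3(\cE)$. This is also the action of the Mukai vector of $\cE$, since the cohomology of $S$ and $Z$ is of Tate type outside the middle degree.
\end{proof}

\section{GM sixfolds}\label{section:sixfolds}

We first apply Lemma~\ref{lemma:cellular} to the two projections of the incidence divisor.

\begin{prop}\label{proposition:stable}
Let $X$ and $Y$ be generalized partners or duals of dimensions $n\ge3$ and $d$. There is a stable isomorphism $\MM(Y)\otimes\LL^{(n-d)/2}\to\MM(X)$ whose action $T(Y)\to T(X)$ preserves the intersection forms up to sign.
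\end{prop}

\begin{proof}
Assume first that \eqref{eq:assumptions} holds. The motives of $G$ and $Q'$ are Tate, so Lemmas~\ref{lemma:fibers-q}, \ref{lemma:fibers-g}, and~\ref{lemma:cellular} give stable isomorphisms
\begin{equation*}
\MM(Y)\otimes\LL^4\xrightarrow{\ f_Y\ }\MM(\cH)\xleftarrow{\ f_X\ }\MM(X)\otimes\LL^m,
\end{equation*}
and $4-m=(n-d)/2$. The $d$-cycle ${}^tf_Y\circ f_Y$ is supported on $Y\times_{Q'}Y$, so it is a multiple of the diagonal. The $n$-cycle ${}^tf_X\circ f_X$ is supported on $X\times_GX$. It is a combination of the diagonal and, if $n=6$, the graph of the covering involution, which acts on $T(X)$ by $-1$. So both compositions act on the transcendental parts as integers. Since they are stable isomorphisms, these integers are $\pm1$. This proves the proposition under \eqref{eq:assumptions}.

Two generalized partners are both transverse to a general generalized dual, and this dual can play the role of $X$ in \eqref{eq:assumptions}. This settles the case of partners. If $X$ and $Y$ are generalized duals, we compare both with a general generalized partner of $X$.
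\end{proof}

Questions on cycles are thus reduced to fourfolds. For general fourfolds, the torsion-freeness in the next lemma is due to Zhang \cite[Theorem~5.6]{Zh}. We need it for every Lagrangian, and use an argument on conic bundles in the style of \cite{CTV}.

\begin{lemm}\label{lemma:fourfold}
Let $Z$ be an ordinary GM fourfold. The cycle class map is injective on $\CH^i(Z)$ for $i\ne3$. Its kernel on $\CH^3(Z)$ is a $\Q$-vector space consisting of algebraically trivial cycles.
\end{lemm}

\begin{proof}
The first statement holds because $Z$ is rationally connected and $H^3(Z,\Z)=0$.

By \cite[Lemma~2.1]{PPZ}, $\C(Z)$ is the function field of a smooth conic $C$ over a field $k$ of transcendence degree 3 over $\C$. By the localization sequence of $C$, the group $H^4_\nr(Z,\Q/\Z)$ embeds into the cokernel of the Gysin map
\begin{equation*}
\bigoplus\nolimits_{c}H^2(k(c),\Q/\Z)\to H^4(C,\Q/\Z)
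\end{equation*}
in \'etale cohomology, where $c$ runs over closed points. Since $H^4(k,\Q/\Z)=0$, the Hochschild--Serre spectral sequence embeds the target into $H^2(k,\Q/\Z)$, and the Gysin map becomes corestriction. As $C$ has a point of degree at most 2, the image contains $2H^2(k,\Q/\Z)$. But $H^2(k,\Q/\Z)\simeq K_2(k)\otimes\Q/\Z$ by the Merkurjev--Suslin theorem, and this group is divisible. Hence $H^4_\nr(Z,\Q/\Z)=0$. Since also $H^5(Z,\Q/\Z)=0$, the properties of \eqref{eq:bl} give $H^5_\mot(Z,\Q/\Z(3))=0$. So $\CH^3(Z)$ is torsion-free.

Let $\alpha\in\CH^3(Z)$ be homologically trivial. By \eqref{eq:bs}, $b\alpha$ is the image under a correspondence of a homologically trivial zero-cycle, so it is algebraically trivial. Algebraically trivial cycles form a divisible group. Thus $b\alpha=b\alpha'$ with $\alpha'$ algebraically trivial, and $\alpha=\alpha'$. The kernel is therefore divisible and torsion-free.
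\end{proof}

\begin{lemm}\label{lemma:ihc}
Every GM variety of dimension at least $3$ satisfies the integral Hodge conjecture in all degrees.
\end{lemm}

\begin{proof}
By Proposition~\ref{proposition:stable}, it is enough to treat threefolds and fourfolds. They contain lines (\cite[Theorem~4.7]{DK2}), and the class of a line generates the second homology group. The only other non-trivial case is that of codimension 2 on a fourfold, which is \cite[Corollary~1.2]{Pe}.
\end{proof}

We can now cancel Tate summands.

\begin{lemm}\label{lemma:cancel}
Let $X$ be a GM variety of dimension $n\ge3$. Let $M$ be a motive with torsion-free realization and the same Betti numbers as $X$. If there is a stable isomorphism $f\colon M\to\MM(X)$, then $M\simeq\MM(X)$.
\end{lemm}

\begin{proof}
By Lemmas~\ref{lemma:lift} and~\ref{lemma:ihc}, we only need to extend $f_*|_{T(M)}$ to an isomorphism of Hodge structures. Outside the middle degree, both sides are of Tate type and have the same rank. If $n$ is odd, the middle cohomology equals $T$ and we are done.

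Let $n$ be even, and let $H$, $N$, $T$ refer to the middle degree. On both sides, $H$ is the fiber product of $H/N$ and $H/T$ over the finite group $D:=H/(N\oplus T)$. The map $f_*$ identifies the two groups $H/N$ and the two groups $D$. The two groups $H/T$ are free of the same rank $\rho$, and it suffices to find an isomorphism between them compatible with the surjections onto $D$.

We have $D\simeq\bigoplus_{i=1}^\rho\Z/d_i$, where $d_1\mid\dots\mid d_\rho$ are the elementary divisors of the intersection form on the Hodge classes of $H^n(X,\Z)$. The pullback of $\sigma_{1,1}$ (if $n=4$) or of $\sigma_3$ (if $n=6$) has square 2, so $d_1\le2$.

We claim that any surjection $u\colon\Z^\rho\to D$ becomes the standard one after a change of basis of $\Z^\rho$. For $\rho=1$, this holds because $d_1\le2$. For $\rho\ge2$, the last component of $u$ lifts to a surjection $\Z^\rho\to\Z$, which we may take to be the last coordinate. Since $d_\rho$ kills $D$, the subgroup $\Z^{\rho-1}$ maps onto $\bigoplus_{i<\rho}\Z/d_i$. By induction, we may assume that this map is standard. Adding a suitable element of $\Z^{\rho-1}$ to the last basis vector proves the claim, and hence the lemma.
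\end{proof}

We come to the main result.

\begin{theo}\label{theorem:main}
Let $X$ be a smooth complex GM sixfold.

{\rm(a)} If $Y$ is a generalized partner or a generalized dual of $X$, there is an isomorphism of integral Chow motives
\begin{equation*}
\MM(X)\simeq
\begin{cases}
\MM(Q^6)\oplus(\MM(Y)\otimes\LL^2)&\text{if }\dim Y=2,\\
\unit\oplus\LL^2\oplus\LL^4\oplus\LL^6\oplus(\MM(Y)\otimes\LL)&\text{if }\dim Y=4,\\
\MM(Y)&\text{if }\dim Y=6.
\end{cases}
\end{equation*}

{\rm(b)} Let $S$ be a projective K3 surface. The lattices $T(S)$ and $T(X)$ are Hodge isometric if and only if there is an isomorphism of integral Chow motives
\begin{equation*}
\MM(Q^6)\oplus(\MM(S)\otimes\LL^2)\simeq\MM(X)
\end{equation*}
inducing an isometry $H^6(Q^6,\Z)\oplus H^2(S,\Z)\simeq H^6(X,\Z)$. Every Hodge isometry between these two lattices is induced by such an isomorphism.

{\rm(c)} The cycle class map sends $\CH^i(X)$ onto the group of Hodge classes in $H^{2i}(X,\Z)$ for all $i$. It is injective for $i\ne4$. For $i=4$, its kernel is a $\Q$-vector space consisting of algebraically trivial cycles. In particular, $\CH^\bullet(X)$ is torsion-free.
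\end{theo}

\begin{proof}
In (a), the two sides have the same Betti numbers, and we apply Proposition~\ref{proposition:stable} and Lemma~\ref{lemma:cancel}.

For the other parts, choose an ordinary fourfold $Z$ which is a generalized partner of $X$, and a stable isomorphism $f\colon\MM(Z)\otimes\LL\to\MM(X)$ as in Proposition~\ref{proposition:stable}. Part (c) follows from Lemmas~\ref{lemma:fourfold} and~\ref{lemma:ihc}.

In (b), the condition on transcendental lattices is clearly necessary. Assume that it holds. The lattice $H^6(Q^6,\Z)$ is a hyperbolic plane, so $\Gamma:=H^6(Q^6,\Z)\oplus H^2(S,\Z)$ is even unimodular of signature $(4,20)$. So is $H^6(X,\Z)$ (\cite[Section~3]{DK2}). The lattice $T(S)$ has signature $(2,t)$ with $t\le19$, and its discriminant group is generated by $20-t$ elements. By \cite[Theorem~1.14.4]{Ni}, any two primitive embeddings of $T(S)$ into an even unimodular lattice of signature $(4,20)$ differ by an isometry. Hence Hodge isometries $\Gamma\to H^6(X,\Z)$ exist. Let $\theta$ be any of them.

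The Kuznetsov component $\Ku(Z)\subset\Db(Z)$ is the orthogonal of four exceptional bundles (\cite{KP1}). Its Mukai lattice is even unimodular of signature $(4,20)$, and its transcendental part is $T(Z)$ with the opposite form (\cite[Section~3]{Pt}). By the Hodge--Riemann relations, $f_*\colon T(Z)\to T(X)$ multiplies the form by $-1$. So this transcendental part is Hodge isometric to $T(S)$. By the uniqueness of embeddings, its orthogonal contains a hyperbolic plane. By \cite[Theorem~1.9]{PPZ}, this condition implies that there is a Fourier--Mukai equivalence between $\Ku(Z)$ and the derived category of a K3 surface. That surface has the same transcendental lattice as $S$, so by the derived Torelli theorem of Mukai and Orlov (\cite[Section~10.2]{H1}) we may take it to be $S$.

Proposition~\ref{proposition:k3} now gives a stable isomorphism $\varphi$, and
\begin{equation*}
g:=f\circ(\varphi\otimes\LL)\colon\MM(S)\otimes\LL^2\to\MM(X)
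\end{equation*}
is a stable isomorphism inducing an isometry $T(S)\to T(X)$. This isometry differs from $\theta|_{T(S)}$ by a Hodge isometry of $T(S)$. The latter extends to the Mukai lattice of $S$, again by \cite{Ni}. Up to a sign on $H^2(S,\Z)$, the extension is induced by an autoequivalence of $\Db(S)$ (\cite[Section~10.2]{H1}), and the shift acts by $-1$. Composing the equivalence with these autoequivalences, we may therefore assume $g_*=\theta$ on $T(S)$.

Extend $g$ by zero on $\MM(Q^6)$, and extend $\theta$ by arbitrary isomorphisms in the other degrees. By Lemmas~\ref{lemma:lift} and~\ref{lemma:ihc}, $\theta$ is induced by an isomorphism of motives.
\end{proof}

Both (a) and (b) have converses for general members. Suppose that all Hodge endomorphisms of $T(X)\otimes\Q$ are scalars. An isomorphism of $\MM(X)$ with the motive in (b), or with the motive of another GM sixfold, multiplies the form on $T$ by a positive rational number. This number is 1, because the isomorphism respects both $T$ and its dual $H/N$. In (b), the bare existence of an isomorphism of motives is then equivalent to the condition on lattices. If $X$ is very general, $T(X)$ is its whole vanishing lattice. This determines the pair $\{A,A^\perp\}$, by \cite[Section~5]{DK2}, the Torelli theorem for double EPW sextics, and \cite{OG}. So the GM sixfolds with the same integral motive as a very general $X$ are exactly its partners and duals.

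The theorem does not cover two sixfolds with equivalent Kuznetsov components which are neither partners nor duals and have no K3 surface as in (b). Our method would need an analog of Lemma~\ref{lemma:filtration}(a) for cycles of codimension 3 on a product of two GM fourfolds, and we have not proved it.

The same arguments apply in lower dimensions. The last assertion below is a counterpart of results of Voisin \cite{Voi} on special cubic fourfolds.

\begin{coro}\label{corollary:other}
{\rm(a)} Generalized partners or duals of the same dimension $n\ge3$ have isomorphic integral Chow motives. If $X$ and $Y$ are generalized partners or duals of dimensions $5$ and $3$, then
\begin{equation*}
\MM(X)\simeq\unit\oplus\LL^2\oplus\LL^3\oplus\LL^5\oplus(\MM(Y)\otimes\LL).
\end{equation*}

{\rm(b)} If $Z$ is a GM fourfold and $\Ku(Z)\simeq\Db(S)$ for a projective K3 surface $S$, then
\begin{equation*}
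\MM(Z)\simeq\unit\oplus2\LL^2\oplus\LL^4\oplus(\MM(S)\otimes\LL).
\end{equation*}
In particular, $\CH_0(Z\otimes k)=\Z$ for every field $k\supset\C$.
\end{coro}

\begin{proof}
Combine Lemma~\ref{lemma:cancel} with Proposition~\ref{proposition:stable} for (a), and with Proposition~\ref{proposition:k3} for (b); the embedding of $\Db(S)$ is a Fourier--Mukai functor by Orlov's theorem. Over any field, only the summand $\unit$ contributes to $\CH_0$.
\end{proof}

Finally, we turn to the Grothendieck ring of complex varieties, where $\LL$ stands for the class of the affine line. Very general dual GM surfaces are known to have the same class up to $\LL$-torsion (\cite{PS}). For sixfolds, we get exact identities by combining the incidence divisor with the fibration over $B$ introduced in \cite{DK3}: the two constructions give relations with comaximal multipliers.

\begin{prop}\label{proposition:k0}
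In the situation of Theorem~\ref{theorem:main}{\rm(a)}, the class $[X]$ equals
\begin{equation*}
[Q^6]+\LL^2[Y],\qquad 1+\LL^2+\LL^4+\LL^6+\LL[Y],\qquad\text{or}\qquad[Y],
\end{equation*}
according to whether $Y$ has dimension $2$, $4$, or $6$.
\end{prop}

\begin{proof}
For a GM variety $Y$ of even dimension $d$ attached to $A$ or $A^\perp$, let $\{Y\}$ be the class of $\LL^{3-d/2}[Y]$ modulo the additive subgroup $\Z[\LL]$. We show that these classes are all equal; the polynomials in the statement are then determined by the Betti numbers. We use the fact that an identity valid for the fibers over all points of a base spreads out to an identity for the total spaces.

Under \eqref{eq:assumptions}, Lemmas~\ref{lemma:fibers-q} and~\ref{lemma:fibers-g} give $\LL^m[X]\equiv[\cH]\equiv\LL^4[Y]$. Arguing as in Proposition~\ref{proposition:stable}, we see that the difference of any two of our classes is killed by a power of $\LL$.

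Let $R\subset V^\vee\otimes k$ be a subspace of dimension $\rho\le5$, and set $G_R:=G\cap\P(R^\perp)$ and $G'_R:=G'\cap\P(R)$. Let $I\subset\P(V_5)\times G_R$ be the tautological $\P^1$-bundle. Let $I'\subset\P(V_5)\times\P(R)$ consist of the pairs $(u,y)$ with $u\in\ker y$. Then
\begin{equation*}
[I]=[\P^1][G_R],\qquad[I']=[\P^{\rho-1}]+\LL[\P^1][G'_R].
\end{equation*}
If the contraction $R\to u^\perp$ has a kernel of dimension $j$, the fibers of $I$ and $I'$ over $u$ are $\P^{3-\rho+j}$ and $\P^{j-1}$, where $\P^{-1}=\varnothing$. Therefore
\begin{equation}\label{eq:linear}
[I]=[\P^4][\P^{3-\rho}]+\LL^{4-\rho}[I']\quad(\rho\le4),\qquad[I']=[\P^4]+\LL[I]\quad(\rho=5).
\end{equation}

Assume \eqref{eq:assumptions} with $n=6$ and $d\le4$. Consider the pairs $(x,\Pi)\in X\times B$ with $z(x)\in\Pi$, and the pairs $(y,\Pi)\in Y\times B$ with $y\in\Pi$. They form varieties of classes $[B_w][X]$ and $[B_w][Y]$. Given $\Pi$, write $\mu(\Pi\cap Q')=\P(R)$, so that $\rho=r=2+d/2$. The projection to $\P(W')$ maps $\Pi$ isomorphically onto the orthogonal of $\Pi\cap Q'$. By \eqref{eq:a}, the fibers of our two varieties over $\Pi$ are thus $G_R$ and $G'_R$. Summing \eqref{eq:linear} over $B$ gives
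\begin{equation}\label{eq:multiplier}
[\P^1][B_w](\{X\}-\{Y\})=0.
\end{equation}

The same relation holds if $X$ and $Y$ are transverse dual ordinary fourfolds. Indeed, the non-degenerate quotient of $A$ for the form \eqref{eq:form} then has dimension 8, and it is a quotient of both $W_0$ and $W'_0$. Since $A$ has no decomposable vectors, both fourfolds map to the corresponding quadric. The preimages in $W_0$ and $W'_0$ of a maximal isotropic subspace are mutually orthogonal of dimension 5, and we use \eqref{eq:linear} with $\rho=5$.

The multiplier in \eqref{eq:multiplier} is a polynomial in $\LL$ with constant term 1. Together with any power of $\LL$, it generates the unit ideal. So $\{X\}=\{Y\}$ in both cases.

Given any sixfold $X$ attached to $A$ and any $Y$ of dimension 2 or 4 attached to $A^\perp$, choose a fourfold $Y_1$ transverse to $X$, and then a sixfold $X_1$ transverse to both $Y_1$ and $Y$. We get $\{X\}=\{Y_1\}=\{X_1\}=\{Y\}$. The same holds with $A$ and $A^\perp$ exchanged, and a pair of transverse dual ordinary fourfolds links the two resulting values.
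\end{proof}

\end{document}
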